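# On the probability of chaos in a weakly nonlinear disordered chain: the quadratic law and a second resonant configuration

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain of $L$ oscillators with random frequencies and quartic coupling is expected to be regular with probability $e^{-A\epsilon^2L}$ at low energy density $\epsilon$, and the coefficient $A$ has been attributed to rare triples of resonant oscillators. Here this law is proved for chaos detected over a fixed, arbitrarily large number of nonlinear periods, with no restriction relating $L$ to $\epsilon$. The coefficient is found exactly, and it is strictly larger than the contribution of the triples. The reason is that two adjacent resonant pairs occur with a probability of the same order and form a non-integrable system. For infinite observation time in thermal equilibrium, it is proved that the Lyapunov exponent exceeds any given power of $\epsilon$ with probability at most $\epsilon^{2-o(1)}L$.

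## I. Introduction

Disorder localizes the normal modes of a linear chain [1]. Nonlinearity couples these modes, and their resonances can make the motion chaotic [2]. Regular trajectories are known to survive in the chain of Fröhlich, Spencer, and Wayne (FSW) [3]. At a finite energy density, one would like to know how probable they are.

For the disordered nonlinear Schrödinger chain, it was argued analytically [4] and numerically [5] that chaos is born on rare short segments. Resonant triples were identified as its source in Ref. [4] and, for chains without disorder, in Ref. [6]. The most precise statement is due to Basko [7]. He found that the FSW chain is chaotic with probability $1-e^{-A\epsilon^2L}$, and obtained $A\approx1.37\cdot10^3$ from the phase space of three neighboring oscillators with close frequencies. That result rests on power counting and simulations. The rigorous work on such chains at finite density has mainly concerned the slowness of energy transport [8–10], and I am not aware of a proof of the law or of a revision of its coefficient.

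Three results are obtained below.

(i) For the initial conditions of Ref. [7] and a finite observation window, the exponential dependence on $L$ and the power $\epsilon^2$ are proved, with an exact coefficient.

(ii) This coefficient is a sum of two strictly positive terms. One comes from the triples. The other, absent from Ref. [7], comes from two adjacent resonant pairs whose frequencies need not be close to each other.

(iii) For the infinite-time Lyapunov exponent in the Gibbs state, the corresponding upper bound on the probability of chaos is proved, up to an arbitrarily small loss in the power of $\epsilon$.

A lower bound on the probability of chaos at strictly infinite time is not obtained.

## II. Statement of the problem

The Hamiltonian is

$$
H=\sum_{n=1}^L\frac{p_n^2+\omega_n^2q_n^2}{2}+\frac14\sum_{n=1}^{L-1}(q_{n+1}-q_n)^4, \tag{1}
$$

with $\omega_n^2$ independent and uniform on $(1/2,3/2)$. Put $\psi_n=(\omega_nq_n+ip_n)/\sqrt{2\epsilon\omega_n}$, $I_n=|\psi_n|^2$, and $u_n=\psi_n/\sqrt{\omega_n}$. Then $i\dot\psi_n=\partial\mathcal H/\partial\psi_n^*$, where

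$$
\mathcal H=\frac H\epsilon=\sum_n\omega_nI_n+\epsilon V,\qquad V=\sum_n[\mathrm{Re}(u_{n+1}-u_n)]^4. \tag{2}
$$

In the fixed-$\epsilon$ ensemble of Ref. [7], $I_n=1/\omega_n$ initially, and the phases are independent and uniform.

We use the norm $\|\psi\|=\max_n|\psi_n|$. The largest amplification of a perturbation during a time $T$ is measured by

$$
\Lambda(T)=\max_{0\le s\le t\le T}\ln\left\|\frac{\partial\psi(t)}{\partial\psi(s)}\right\|. \tag{3}
$$

The nonlinear time scale is $1/\epsilon$. Accordingly, let $P(\epsilon,L)$ be the probability that $\Lambda(\tau/\epsilon)>\lambda$. The threshold $\lambda$ must exceed the level

$$\lambda_0(\tau)=C_0\ln(2+\tau)$$

accessible to regular motion, with an absolute constant $C_0$ fixed in Appendix A 1. The numerical test of Ref. [7] likewise looks for faster than logarithmic growth in a finite window.

To define the coefficient, let bond $n$ join the sites $n$ and $n+1$, and let $\mathcal R$ be a set of bonds, called resonant. The *averaged chain* evolves in the slow time $\epsilon t$ with the Hamiltonian

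$$
\mathcal H_{\rm av}=\sum_n\Delta_nI_n+\frac38\sum_{n\in\mathcal R}|u_n-u_{n+1}|^4+\frac38\sum_{n\notin\mathcal R}\left(|u_n|^4+|u_{n+1}|^4+4|u_nu_{n+1}|^2\right), \tag{4}
$$

where $\Delta_n=\omega_n/\epsilon$. Denote its amplification (3) by $\Lambda_{\rm av}(\tau)$. Sites connected by resonant bonds form a *cluster*, and a cluster of one site is called *single*. The norm $\sum I_n$ of each cluster is conserved. Hence $\Lambda_{\rm av}$ depends on the $\Delta_n$ only through the mismatches $\Delta_{n+1}-\Delta_n$ on resonant bonds.

Now take an infinite averaged chain with $\mathcal R=\{1,2\}$ (a triple) or $\mathcal R=\{1,3\}$ (two adjacent pairs, or a quadruple). Assign to each cluster one independent frequency, distributed as $\omega_n$, and use it in $u_n$ and in the initial condition. Treat the two mismatches $\delta,\delta'$ as free parameters. For these two choices of $\mathcal R$, define

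$$
A_{\rm tr},\ A_{\rm qu}=\int d\delta\,d\delta'\,\left\langle4\omega\omega'\,\mathbf 1\{\Lambda_{\rm av}(\tau)>\lambda\}\right\rangle. \tag{5}
$$

Here $\omega,\omega'$ are the frequencies of the clusters containing the two resonant bonds, and the average is over frequencies and initial phases.

**Result (i).** For every $\tau>0$ and every $\lambda>\lambda_0(\tau)$ outside a countable set,

$$
\lim_{\epsilon\to0,\ L\to\infty}\ \frac1{\epsilon^2L}\ln\frac1{1-P(\epsilon,L)}=A_{\rm tr}+A_{\rm qu}<\infty. \tag{6}
$$

The two limits may be taken in any order, or simultaneously at any relative rate.

**Result (ii).** There is $c_0>0$ such that, for all sufficiently large $\tau$ and $\lambda_0(\tau)<\lambda<c_0\tau$,

$$
A_{\rm tr}>0,\qquad A_{\rm qu}>0. \tag{7}
$$

Moreover, for almost all values of its parameters, the quadruple reduced by its two norms has no polynomial integral of motion independent of the energy.

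**Result (iii).** Let the initial condition have the Gibbs distribution $\propto e^{-H/\epsilon}$, and let $\sigma$ be the largest Lyapunov exponent at infinite time. For any $0<\alpha<1$ and $m\ge2$ there are $\epsilon_0,L_0$ such that

$$
\Pr\{\sigma\le\epsilon^m\}\ge\exp(-\epsilon^{2-\alpha}L) \tag{8}
$$

for $\epsilon<\epsilon_0$ and $L_0\le L\le\epsilon^{-m}$. In particular, $\Pr\{\sigma>\epsilon^m\}\le\epsilon^{2-\alpha}L$ for all $L\ge L_0$.

Throughout, $C$ and $c$ denote positive constants independent of $\epsilon$ and $L$.

## III. Calculation

### A. Averaging

Fix a large number $R$, and include in $\mathcal R$ the bonds with $|\omega_{n+1}-\omega_n|<R\epsilon$. Start the exact and the averaged chain from the same point. Suppose that at least one of the two trajectories obeys $\|\psi\|\le K$ throughout the window. Then, for $R\ge R_0(K,\tau)$ and $\epsilon<1/(2R)$,

$$
|\Lambda(\tau/\epsilon)-\Lambda_{\rm av}(\tau)|\le C(K,\tau)/R. \tag{9}
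$$

To see this, write $\psi_n=e^{-i\omega_nt}a_n$. A monomial of $V$ oscillates at a frequency $k\omega_n+k'\omega_{n+1}$, with $|k|+|k'|\le4$ and $k+k'$ even. If $k+k'\ne0$, the modulus of this frequency is at least $3/\sqrt2-\sqrt{3/2}>1/2$. If $k=-k'\ne0$ and $n\notin\mathcal R$, it is at least $R\epsilon$. The remaining monomials give Eq. (4). Therefore

$$\dot a=\epsilon f(a,t)+\partial_tg(a,t),$$

where $\epsilon f$ is the averaged vector field. Both $f$ and $Rg$ are cubic nearest-neighbor polynomials with bounded coefficients.

The variable $b=a-g(a,t)$ satisfies $\dot b=\epsilon f(b,t)+O(\epsilon/R)$. On the ball $\|a\|\le K+1$, this error estimate and the estimate $g=O(1/R)$ also hold for first derivatives, uniformly in $L$. By Gronwall's inequality the two trajectories differ by $O(1/R)$, so neither leaves the ball. Their Jacobians also differ by $O(1/R)$. This proves Eq. (9). The same argument shows that a bond with a large mismatch $\delta$ can be removed from $\mathcal R$ at the cost $C/|\delta|$ in $\Lambda_{\rm av}$.

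In a very long chain, energy may concentrate somewhere, so a bound on $\|\psi\|$ cannot be taken for granted. It holds automatically, however, when $\Lambda(\tau/\epsilon)\le\lambda$. The velocity $\dot\psi$ solves the linearized equation, so

$$\|\dot\psi(t)\|\le e^\lambda\|\dot\psi(0)\|\le Ce^\lambda.$$

On the other hand, $\|\dot\psi\|\ge\|\psi\|/\sqrt2-C\epsilon\|\psi\|^3$. For small $\epsilon$, continuity then gives $\|\psi(t)\|\le Ce^\lambda$. Thus Eq. (9) applies to every trajectory counted as regular.

### B. Reduction to rare spots

In Eq. (4), a non-resonant bond couples only actions, and the action of a single site is conserved. Call a maximal run of non-single sites an *island*. An island feels the rest of the chain only through the constant actions of the single sites bordering it. A single site rotates at a rate determined by its own action and those of its neighbors.

In our norm, the norm of the Jacobian is the largest norm of its rows, that is, of the maps $\delta\psi(s)\mapsto\delta\psi_n(t)$. Hence $\Lambda_{\rm av}$ is a maximum of local quantities. By Appendix A 1, rows involving only single sites and two-site islands contribute at most $\lambda_0(\tau)$.

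It follows that, in Eq. (5),

$$\Lambda_{\rm av}\le\lambda_0+C/\max(|\delta|,|\delta'|)$$

at large mismatch, because removing one bond leaves one pair. For $\lambda>\lambda_0$ the integration region is therefore bounded, and both coefficients are finite.

Two kinds of local events will be needed.

- There is a *spot* at $n$ if bond $n$ and exactly one of the bonds $n+1,n+2$ are resonant, and no other bond from $n-3$ to $n+5$ is resonant.
- There is a *defect* at $n$ if bond $n$ and at least two of the next five bonds are resonant.

Without defects, every island is a pair or the triple or quadruple of a spot. In such islands we replace the frequencies within each cluster by the leftmost one, both in $u_n$ and in the initial condition. At fixed $R$ this changes the amplification by $O(\epsilon)$.

Let $\Lambda_n$ be the amplification from the rows of the island of a spot and of its two bordering sites. It depends only on that island and on two sites on each side, whatever the rest of the chain does.

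### C. Counting the spots

Any $j$ prescribed bonds are simultaneously resonant with probability at most $(CR\epsilon)^j$. Given $\omega_n$, the probability element of the mismatch on bond $n$ is $2\omega_{n+1}\epsilon\,d\delta$. Fix $\lambda'>\lambda_0$, and take $R$ larger than the corresponding integration region in Eq. (5). Away from the ends of the chain,

$$
\Pr\{\text{spot at }n,\ \Lambda_n>\lambda'\}=\epsilon^2A(\lambda')+O(\epsilon^3),\qquad A=A_{\rm tr}+A_{\rm qu}. \tag{10}
$$

The error includes further resonant bonds and frequencies within $O(\epsilon)$ of the band edges.

We use a standard estimate for rare events (cf. Ref. [11]). Let $B_n$ depend on the sites within a fixed distance $\ell$ of $n$. Assume $\Pr B_n=O(\epsilon^2)$, and $\Pr(B_n\cap B_j)=O(\epsilon^3)$ for $j\ne n$. Let $G_n$ be the probability that none of $B_1,\dots,B_n$ occurs. Independence of distant events gives

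$$
0\le\Pr(B_n)\,G_{n-2\ell-1}-(G_{n-1}-G_n)\le G_{n-4\ell-1}\sum_{j=n-2\ell}^{n-1}\Pr(B_n\cap B_j). \tag{11}
$$

By induction, the left inequality gives $G_n/G_{n-1}\ge1-2\Pr B_n$. The two inequalities together then give $G_n/G_{n-1}=1-\Pr B_n+O(\epsilon^3)$, so that

$$\ln G_L=-\sum_n\Pr B_n+O(\epsilon^3L).$$

Choose $\chi>0$ with $\lambda-\chi>\lambda_0$. Take $R$ so large that the error in Eq. (9) is below $\chi/2$, and then take $\epsilon$ small.

First, let $B_n$ be a spot with $\Lambda_n>\lambda+\chi$, away from the ends. A regular trajectory obeys Eq. (9), so it contains no such spot. Hence $1-P\le G_L$.

Second, let $B_n$ be a defect, a spot with $\Lambda_n>\lambda-\chi$, or any spot too close to an end for Eq. (10) to apply. If none of these occurs, all clusters have at most three sites. The averaged trajectory then obeys $\|\psi\|^2\le3\sqrt2$, and $\Lambda_{\rm av}\le\lambda-\chi+O(\epsilon)$. By Eq. (9), the exact trajectory is regular. Hence $1-P\ge G_L$.

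In both cases, $B_n$ requires resonance of bond $n$ and of another bond to its right. Two distinct events thus require three resonant bonds, and Eq. (11) applies. The ends contribute $O(\epsilon^2)$ to $\ln G_L$. We obtain

$$
A(\lambda+\chi)-O(\epsilon+L^{-1})\le\frac{-\ln(1-P)}{\epsilon^2L}\le A(\lambda-\chi)+O(\epsilon+L^{-1}).
$$

The function $A(\lambda)$ is monotone, hence continuous outside a countable set. Taking the limit and then letting $\chi\to0$ proves Eq. (6).

### D. The two coefficients

For a triple of frequency $\omega$, put $\psi=\sqrt{3/\omega}\,\Psi$. With slow time measured in units of $4\omega^3/9$, Eq. (4) gives the Hamiltonian of Ref. [7],

$$
H_{\rm tr}=\Omega|\Psi_1|^2-(\Omega+\Omega')|\Psi_2|^2+\Omega'|\Psi_3|^2+\tfrac12\left(|\Psi_1|^4+|\Psi_3|^4+|\Psi_1-\Psi_2|^4+|\Psi_2-\Psi_3|^4\right). \tag{12}
$$

Up to constant shifts due to the bordering sites,

$$(\delta,\delta')=\frac9{4\omega^3}\,(-2\Omega-\Omega',\ \Omega+2\Omega').$$

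The measure in Eq. (5) becomes $(243/4\omega^4)\,d\Omega\,d\Omega'$, whose average over $\omega^2$ is $81\,d\Omega\,d\Omega'$.

For a quadruple, describe the pairs $(\psi_2,\psi_1)$ and $(\psi_3,\psi_4)$ by the unit vectors $\mathbf S_a,\mathbf S_b$ of Appendix A 1. Their norms are $2/\omega_a$ and $2/\omega_b$. Equation (4) gives

$$
H_{\rm qu}=\frac32\left[\frac{(1-x_a)^2+\Omega_az_a}{\omega_a^4}+\frac{(1-x_b)^2+\Omega_bz_b}{\omega_b^4}+\frac12\left(\frac{z_a}{\omega_a^2}+\frac{z_b}{\omega_b^2}\right)^2\right], \tag{13}
$$

with $\dot{\mathbf S}_a=\omega_a\nabla_aH_{\rm qu}\times\mathbf S_a$, and likewise for $b$. Initially $z_a=z_b=0$, and the azimuths are uniform. Up to shifts, $\delta=3\Omega_a/(2\omega_a^3)$ and $\delta'=-3\Omega_b/(2\omega_b^3)$.

The coupling $z_az_b$ in Eq. (13) has no small factor. It comes from the term $|u_2u_3|^2$, which survives averaging however different $\omega_a$ and $\omega_b$ are. The action oscillating in one pair modulates the mismatch of the other pair by an amount comparable to its own slow frequency. This is why counting orders of perturbation theory does not suppress the four-site configuration. The resulting system resembles the coupled tops of Ref. [12].

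Appendices A 2 and A 3 exhibit an exponentially unstable solution of each of the Hamiltonians (12) and (13), starting from equal energies on all sites of the island. On these solutions $\Lambda_{\rm av}(\tau)\ge2c_0\tau$ for large $\tau$. By continuity, $\Lambda_{\rm av}>c_0\tau$ on an open set of the integration variables in Eq. (5). This proves Eq. (7).

To compare with Ref. [7], set $\lambda=\kappa\tau$ and let $\tau$ grow. The bordering sites and overall phases change $\Lambda_{\rm av}$ by only $O(\ln\tau)$ (Appendix A 1). At fixed $\kappa$, the integration region is bounded uniformly in $\tau$. Indeed, choose $\tau_1$ with $\lambda_0(\tau_1)<\kappa\tau_1/4$. For large mismatch, every interval of length $\tau_1$ then contributes at most $\kappa\tau_1/2$.

Suppose, as in Ref. [7], that the exponents of the reduced systems, here $\lim\Lambda_{\rm av}/\tau$, exist almost everywhere. Let $\Theta$ indicate a positive exponent. Dominated convergence as $\tau\to\infty$, followed by monotone convergence as $\kappa\to0$, gives

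$$
\begin{aligned}
A_{\rm tr}&\to81\int d\Omega\,d\Omega'\,\langle\Theta_{\rm tr}\rangle,\\
A_{\rm qu}&\to9\int_{1/2}^{3/2}\frac{d\omega_a^2}{\omega_a^2}\int_{1/2}^{3/2}\frac{d\omega_b^2}{\omega_b^2}\int d\Omega_a\,d\Omega_b\,\langle\Theta_{\rm qu}\rangle,
\end{aligned} \tag{14}
$$

where the brackets average over initial phases. The first line is exactly the coefficient evaluated in Ref. [7]. The second line has to be added to it. The assumption just made is used only for Eq. (14).

## IV. Infinite observation time

At long times, resonances of all orders matter. We use a local normal form that retains nearly resonant terms, in the spirit of Refs. [8, 9]. Put

$$\eta=\epsilon^{1-\alpha/3},\qquad\mu=\epsilon/\eta,\qquad K=\ln(1/\epsilon).$$

The order $M$ of the normal form will be fixed in Appendix B, as a function of $m$ and $\alpha$. We assume $M+2\le L\le\epsilon^{-m}$. The notation $x\lesssim y$ means $x\le CK^Cy$, where $C$ may depend on $M$.

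Call a nonzero integer vector $k$ *resonant* if $\sum|k_n|\le2M+2$, its support has diameter at most $M$, and $|k\cdot\omega|<\eta$. Call the disorder *good* if any two resonant vectors with supports within distance $M$ of each other are parallel. Two linearly independent resonance conditions hold together with probability $O(\eta^2)$. The left inequality in Eq. (11), which needs only rarity and finite range, gives

$$
\Pr\{\text{good disorder}\}\ge e^{-C\eta^2L}. \tag{15}
$$

Fix a good realization. Every resonant vector is a multiple of one of the primitive resonant vectors $k^{(j)}$. Their supports $\Sigma_j$ are more than $M$ apart.

The *charge* of a monomial $\prod\psi_n^{a_n}(\psi_n^*)^{b_n}$ is the vector $a-b$. Say that a monomial has *order* $i$ if it has degree $2i+2$, its sites span a distance at most $i$, and its coefficient is $O(\epsilon\mu^{i-1})$. Thus $\epsilon V$ has order one.

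A term of order $i$ with a nonzero, non-resonant charge $k$ is removed by the time-one flow of the same monomial divided by $k\cdot\omega$, up to a phase factor. This generator has coefficient $O(\mu^i)$, and its Poisson bracket with a term of order $i'$ has order $i+i'$. After $M$ such steps we have canonical variables $\varphi$, defined for $\|\varphi\|\le3K$, in which

$$
\mathcal H=\sum_n\omega_nI_n+Z+Y,\qquad I_n=|\varphi_n|^2. \tag{16}
$$

The polynomial $Z$ consists of terms of orders $1,\dots,M$ whose charge is zero or resonant. The transformation differs from the identity by $\lesssim\mu$, together with its first derivative. By Taylor's formula for each flow, the vector field of $Y$ and its derivative are $\lesssim\epsilon\mu^M$. These bounds hold in the maximum norm uniformly in $L$, since each site enters a bounded number of monomials of each order.

The Hamiltonian $\mathcal H-Y$ has the following $L$ integrals, denoted $F_1,\dots,F_L$:

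- the actions $I_n$ outside all $\Sigma_j$;
- for each $j$, the $|\Sigma_j|-1$ combinations of actions on $\Sigma_j$ given by an orthonormal basis perpendicular to $k^{(j)}$;
- for each $j$, the sum $h_j$ of all terms of $\mathcal H-Y$ containing a variable on $\Sigma_j$.

They commute with $\mathcal H-Y$ and with each other. Indeed, no monomial touches two supports, and $h_j$ depends on angles only through the combination $k^{(j)}\cdot\phi$, where $\phi_n=\arg\varphi_n$.

Take $T=\lceil\epsilon^{-m-4}\rceil$. Appendix B shows that, for a suitable $M$,

$$
\ln\left\|\frac{\partial\psi(T)}{\partial\psi(0)}\right\|\lesssim1 \tag{17}
$$

outside a set of Gibbs probability $\lesssim\epsilon^{2m+8}$.

On the exceptional set, the logarithm is at most $C\epsilon\int_0^T\|\psi\|^2dt$. The Gibbs measure is a centered Gaussian multiplied by an even log-concave function. Its coordinate moments are therefore bounded by the Gaussian ones [13]. In particular, $\langle\|\psi\|^4\rangle\lesssim1$ and $\Pr\{\|\psi\|>K\}\le CLe^{-cK^2}$. By stationarity and the Cauchy–Schwarz inequality, the exceptional set contributes $\lesssim T\epsilon^{m+4}$ to the mean logarithm.

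By the subadditive ergodic theorem [14], $\sigma$ exists almost surely, and

$$
\langle\sigma\rangle\le\frac1T\left\langle\ln\left\|\frac{\partial\psi(T)}{\partial\psi(0)}\right\|\right\rangle\lesssim\epsilon^{m+4}.
$$

Since $\sigma\ge0$, Markov's inequality gives $\Pr\{\sigma>\epsilon^m\}\le\epsilon^3$ for every good realization and small $\epsilon$. Together with Eq. (15), this proves Eq. (8).

## V. Conclusions

For a finite observation window, the probability of regular motion in the FSW chain has been shown to equal $\exp[-(A_{\rm tr}+A_{\rm qu}+o(1))\epsilon^2L]$. This establishes the locality and the scaling proposed in Ref. [7], and corrects the coefficient. Two simultaneous resonances are needed, but they need not share an oscillator. At infinite time, in thermal equilibrium, resonances of higher order cannot lower the power 2 for any threshold $\sigma>\epsilon^m$.

Some questions remain open. The term $A_{\rm qu}$ has not been evaluated numerically here. The data of Ref. [7] at the lowest energies have as few as 20 events per point, which leaves room for a moderate addition to $A_{\rm tr}$. The positivity (7) holds for all long finite windows, but it does not imply positivity of the limits (14). That would require a set of chaotic orbits of positive measure, which is known only numerically for the triple and is not proved here for the quadruple. Finally, Eq. (8) does not distinguish $\sigma=0$ from an exponent smaller than every power of $\epsilon$.

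## Appendix A: Few-oscillator configurations

### 1. Two oscillators

We show that $\Lambda_{\rm av}(\tau)\le C_0\ln(2+\tau)$ if all islands are pairs and $\|\psi(0)\|^2\le3\sqrt2$, uniformly in the mismatches. The absence of a separatrix for a pair was noticed in Ref. [7]. Here we also need to control a degenerate stationary point.

For a pair $(\psi,\psi')$ of norm $N$ and frequency $\omega$, define the unit vector $\mathbf S=(x,y,z)$ by

$$x+iy=2\psi^*\psi'/N,\qquad z=(|\psi|^2-|\psi'|^2)/N.$$

Then $|u-u'|^2=N(1-x)/\omega$ and $|u|^2=N(1+z)/(2\omega)$. Equation (4) gives

$$
\dot{\mathbf S}=\frac{3N}{4\omega^2}\,\nabla h\times\mathbf S,\qquad h=(1-x)^2+\beta z^2+\Omega z.
$$

Here $\beta=1/2$ in the bulk and $\beta=1/4$ at an end of the chain. The bounded prefactor is absorbed into time.

A stationary point obeys $\nabla h=\nu\mathbf S$, which forces $y=0$ and $\nu=2-2/x$. Writing $(x,z)=(\cos\xi,\sin\xi)$, we find

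$$\Omega=(2-2\beta)\sin\xi-2\tan\xi.$$

The right-hand side decreases strictly from $+\infty$ to $-\infty$ on each half-circle $x>0$ and $x<0$. There are thus exactly two stationary points. The Hessian on the sphere has eigenvalues $-\nu$ and $2z^2+2\beta x^2-\nu$. So these points are a minimum and a maximum, and they are nondegenerate except when $\Omega=0$ and $\mathbf S=\mathbf e_x$. All other level sets are single closed orbits.

Let $\rho$ be the ratio of the largest to the smallest speed on an orbit. In the orthonormal frame along and across the velocity, the tangent map is triangular. Its diagonal entries are a ratio of speeds and its inverse. The off-diagonal entry of its generator is bounded by twice the strain rate. This rate does not depend on $\Omega$, since $\Omega z$ generates a rigid rotation. Hence the tangent map over a time $t$ has norm at most $C(1+t)\rho^2$.

Let $d=|\Omega|+|\mathbf S-\mathbf e_x|$ at the starting time. The ratio $\rho$ is bounded for $d\ge d_0>0$. This follows from the Morse lemma near the extrema and from compactness elsewhere, including $\Omega\to\pm\infty$ after division of $h$ by $\Omega$. The supremum of $\rho$ over $d\ge d_0$ is a semialgebraic function of $d_0$, so it grows at most as a power of $1/d_0$ [15]. For $d\ge c(1+t)^{-8}$, the tangent map is therefore bounded by a power of $2+t$.

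For smaller $d$, conservation of $h$ gives $(1-x)^2\le Cd$. The orbit stays within $Cd^{1/4}$ of $\mathbf e_x$. Its linearization differs by $O(d^{1/4})$ from $\delta\dot y=2\beta\,\delta z$, $\delta\dot z=0$. Gronwall's inequality bounds the tangent map by

$$C(1+t)\exp[Cd^{1/4}(1+t)^2]\le C(1+t).$$

It remains to restore the other variables. Variations of the cluster norms and of the actions of single sites are constant, and they drive $\delta\mathbf S$ with bounded coefficients. Variations of the overall phases are time integrals of the preceding variations, again with bounded coefficients. Each of these two steps costs at most a factor $C(1+t)$. Small $N$ causes no loss, because $\delta\mathbf S$ and the phase variation enter $\delta\psi$ with the common factor $\sqrt N$. This proves the bound. The same two steps relate a triple or a quadruple to its reduced system.

### 2. Three oscillators

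For $\Omega=\Omega'=7/9$, the state $\Psi=(1,-1,1)/\sqrt3$ of Eq. (12) is stationary up to an overall rotation. In the rotating frame, take $\delta\Psi_1=-\delta\Psi_3=v+iw$ and $\delta\Psi_2=0$. Linearization gives

$$\dot v=-\tfrac43w,\qquad\dot w=-2v,$$

so the perturbation grows at the rate $\sqrt{8/3}$.

### 3. Four oscillators

Take $\omega_a=\omega_b$ and $\Omega_a=\Omega_b=0$ in Eq. (13). This point serves as the center of an open set of parameters, and the middle bond is kept non-resonant. For each spin, write $y=r\cos\theta$ and $z=-r\sin\theta$, with $r=\sqrt{1-x^2}$. After rescaling time, each spin obeys

$$
\dot x=-(z_a+z_b)\,r\cos\theta,\qquad\dot\theta=2(1-x)-(z_a+z_b)\frac xr\sin\theta.
$$

There are exact periodic solutions

$$x_a=x_b=x_0,\qquad\theta_a=\theta_b-\pi=\theta=2(1-x_0)t,$$

which start from $z_a=z_b=0$. Perturb them by $\delta x_a=-\delta x_b=\xi$ and $\delta\theta_a=-\delta\theta_b=\vartheta$. Then

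$$
\dot\xi=-2r\zeta\cos\theta,\qquad\dot\vartheta=-2\xi-2\frac{x_0}r\zeta\sin\theta,\qquad\zeta=\frac{x_0}r\xi\sin\theta-r\vartheta\cos\theta.
$$

Eliminating $\xi$ gives the Euler–Lagrange equation of

$$
\mathcal S[\vartheta]=\int\left\{\frac{[(1-x_0)\vartheta'-x_0\vartheta\sin\theta\cos\theta]^2}{1+(x_0/r)^2\sin^2\theta}-r^2\vartheta^2\cos^2\theta\right\}d\theta. \tag{A1}
$$

This is a Hill equation with even, $\pi$-periodic coefficients. Its first instability interval lies between the lowest eigenvalues of two problems on $[0,\pi/2]$, one with $\vartheta'(0)=\vartheta(\pi/2)=0$ and one with $\vartheta(0)=\vartheta'(\pi/2)=0$ [16]. It suffices to show that these eigenvalues have opposite signs.

Choose $x_0=1/4$. Then $r^2=15/16$, and the denominator in Eq. (A1) lies between $1$ and $16/15$. For the first problem, the trial function $\cos\theta$ gives

$$
\mathcal S\le\frac\pi2\left(\frac{85}{256}-\frac{90}{256}\right)<0.
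$$

For the second problem, expand $\vartheta$ in the functions $\sin(2j+1)\theta$. Write $\vartheta=\vartheta_0+\vartheta_1$, where $\vartheta_0\propto\sin\theta$ and $\vartheta_1$ contains the higher harmonics. In the $L^2$ norm, $\|\vartheta\|\le\|\vartheta'\|$ and

$$
\|\vartheta\cos\theta\|\le\tfrac12\|\vartheta_0'\|+\tfrac13\|\vartheta_1'\|\le\tfrac{\sqrt{13}}6\|\vartheta'\|.
$$

Since $|x_0\sin\theta\cos\theta|\le1/8$,

$$
\mathcal S\ge\frac{15}{16}\left[\left(\frac34-\frac18\right)^2-\frac{13}{36}\right]\|\vartheta'\|^2>0.
$$

The periodic orbit with $x_0=1/4$ is therefore hyperbolic.

An unstable orbit alone does not exclude integrability, so consider also $x_0=0$. The normal variational equation becomes the Mathieu equation

$$\vartheta''+\vartheta\cos^2\theta=0.$$

Its differential Galois group over $\mathbb C(e^{i\theta})$ is $SL(2,\mathbb C)$ [17]. By the Morales–Ramis theorem [18], a complete set of commuting rational integrals would force the identity component of this group to be abelian. Hence, at the chosen parameters, every polynomial integral is functionally dependent on $H_{\rm qu}$.

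This conclusion extends to almost all parameters. At the chosen parameters, an integral of degree at most $n$ is determined by its restriction to a circle on which $H_{\rm qu}$ is not constant. The space of such integrals thus has dimension at most $2n+1$. It is the kernel of a matrix depending rationally on $\omega_a,\omega_b,\Omega_a,\Omega_b$. Its dimension is therefore minimal, and so at most $2n+1$, outside a null set of parameters. An independent polynomial integral $F$ would give at least $cn^2$ linearly independent products $H_{\rm qu}^iF^j$ of degree at most $n$. For large $n$ this is a contradiction.

## Appendix B: Growth of perturbations in the normal form

Let $W$ be the real $2L\times L$ matrix whose columns are the Hamiltonian vector fields of $F_1,\dots,F_L$. To prove Eq. (17), we first bound its smallest singular value by a power of $\epsilon$ that does not depend on $M$.

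### 1. Independence of the integrals

Put $\gamma=\epsilon^{4m+12}$. Outside a set of probability smaller than any power of $\epsilon$, we have $\|\varphi\|\le2K$. On this polydisk, changing one variable changes $Z+Y$ by $\lesssim\epsilon$. Under the Gibbs measure restricted to it, each action and each angle thus has a bounded conditional density given the other variables. In particular, all $|\varphi_n|\ge\gamma$, except with probability $\lesssim L\gamma^2$.

Fix one resonance $k=k^{(j)}$, and define

$$g=\sum_nk_n\,\partial h_j/\partial I_n,$$

with derivatives taken at fixed angles. This is a trigonometric polynomial in $\theta=k\cdot\phi$ of degree at most $2M+2$. Its mean $\bar g$ is a polynomial in the actions.

Since $L\ge M+2$, one of the two extreme sites $n$ of $\Sigma_j$ has a neighbor $n'$ beyond the support. The first-order coupling of actions gives

$$
\left|\frac{\partial\bar g}{\partial I_{n'}}-\frac{3\epsilon k_n}{2\omega_n\omega_{n'}}\right|\lesssim\epsilon\mu.
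$$

Hence $|\bar g|\ge\epsilon\gamma$, except with probability $\lesssim\gamma$.

The $l$th harmonic of $g$ comes from monomials of degree at least $|l|$, so it is $\lesssim\epsilon\mu^{|l|/2-2}\gamma^{-2}$. Choose $D$, independently of $M$, with $\mu^{D/2-2}\le\gamma^4$. The harmonics with $|l|>D$, and their first $2D$ derivatives in $\theta$, are then $\lesssim\epsilon\gamma^2$. The coefficients of a trigonometric polynomial of degree $D$ are bounded by a constant times the largest of its derivatives of orders $0,\dots,2D$ at any one point. Consequently, at every $\theta$,

$$\max_{0\le i\le2D}|g^{(i)}(\theta)|\ge c\epsilon\gamma.$$

Set $s_i=\epsilon\gamma^{2D+2-i}$. If $|g|<s_0$, there is an $i<2D$ with $|g^{(i)}|<s_i$ and $|g^{(i+1)}|\ge s_{i+1}$. The function $g^{(i)}$ has a bounded number of intervals of monotonicity. On each of them, these two conditions hold on a set of length at most $2s_i/s_{i+1}=2\gamma$. Thus $|g|\ge s_0$ for all resonances, except with probability $\lesssim L\gamma$.

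On the remaining set, prescribe variations of all $F_i$, each of size at most one, and solve for the variations of the actions at fixed angles. The linear integrals determine all of them except the components along the vectors $k^{(j)}$. Each such component follows from $h_j$ after division by $g$. This gives $|\delta I_n|\lesssim\gamma^{-2}s_0^{-1}$ and $|\delta\varphi_n|\lesssim\gamma^{-3}s_0^{-1}$. Passing to the Euclidean norm costs at most $\sqrt L$.

We conclude that, outside a set of probability $\lesssim L\gamma$, the smallest singular value of $W$ is at least $s=\epsilon^{m_1}$, where $m_1$ depends only on $m$ and $\alpha$.

### 2. The linearized equation

By stationarity, the last bound and $\|\varphi\|\le2K$ hold at all integer times up to $T$, except with probability $\lesssim TL\gamma\lesssim\epsilon^{2m+8}$. Consider a trajectory for which they hold. It stays in $\|\varphi\|\le3K$, since the actions change at a rate $\lesssim\epsilon$.

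Write the linearized equation as $\dot v=\mathsf Av$, and use Euclidean norms. We have $\|\mathsf A\|\le C$ and $\|W\|\lesssim1$. Since the $F_i$ commute with $\mathcal H-Y$ and with each other,

$$
\dot W=\mathsf AW+E,\qquad W^{\mathsf T}JW=0,\qquad\|E\|\lesssim\varepsilon_1\equiv L\epsilon\mu^M,
$$

where $J$ is the symplectic matrix. Now fix $M$ so large that $\varepsilon_1T^2s^{-3}\le1$. This is possible because $s$ and $T$ do not depend on $M$. The equation for $W$ then keeps its smallest singular value above $cs$ between integer times as well.

Define

$$W^+=(W^{\mathsf T}W)^{-1}W^{\mathsf T},\qquad a=W^+v,\qquad b=W^{\mathsf T}Jv.$$

The columns of $W$ and of $JW$ span orthogonal complements. Thus $v=Wa+v_\perp$, with $|v_\perp|\le C|b|/s$. Using $\mathsf A^{\mathsf T}J+J\mathsf A=0$ and $W^+W=1$, we find

$$
\dot b=E^{\mathsf T}Jv,\qquad\dot a=-W^+Ea+(\dot W^++W^+\mathsf A)v_\perp.
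$$

Since $\|W^+\|\le C/s$ and $\|\dot W^+\|\lesssim s^{-2}$,

$$
|\dot b|\lesssim\varepsilon_1(|a|+|b|/s),\qquad|\dot a|\lesssim\varepsilon_1|a|/s+|b|/s^3.
$$

The quantity $U=|a|+Ts^{-3}|b|$ therefore satisfies

$$\dot U\lesssim(T^{-1}+\varepsilon_1Ts^{-3})\,U\le2U/T.$$

Hence $\ln[U(T)/U(0)]\lesssim1$. Finally, $U$ is equivalent to the maximum norm of $\delta\psi$ up to fixed powers of $\epsilon$. This proves Eq. (17).

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] B. V. Chirikov, Phys. Rep. **52**, 263 (1979).

[3] J. Fröhlich, T. Spencer, and C. E. Wayne, J. Stat. Phys. **42**, 247 (1986).

[4] D. M. Basko, Ann. Phys. (N.Y.) **326**, 1577 (2011).

[5] A. Pikovsky and S. Fishman, Phys. Rev. E **83**, 025201(R) (2011).

[6] M. Mulansky, K. Ahnert, A. Pikovsky, and D. L. Shepelyansky, J. Stat. Phys. **145**, 1256 (2011).

[7] D. M. Basko, Phys. Rev. E **86**, 036202 (2012); arXiv:1206.1149.

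[8] F. Huveneers, Nonlinearity **26**, 837 (2013).

[9] W. De Roeck and F. Huveneers, Commun. Pure Appl. Math. **68**, 1532 (2015).

[10] W. De Roeck, F. Huveneers, and O. A. Prośniak, arXiv:2308.11243.

[11] R. Arratia, L. Goldstein, and L. Gordon, Ann. Probab. **17**, 9 (1989).

[12] M. Feingold and A. Peres, Physica D **9**, 433 (1983).

[13] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976), Theorem 5.1.

[14] J. F. C. Kingman, J. R. Stat. Soc. B **30**, 499 (1968).

[15] J. Bochnak, M. Coste, and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998), Sec. 2.6.

[16] M. S. P. Eastham, *The Spectral Theory of Periodic Differential Equations* (Scottish Academic Press, 1973).

[17] P. Acosta-Humánez and D. Blázquez-Sanz, arXiv:math-ph/0610010, remark on the extended Mathieu equation.

[18] J. J. Morales-Ruiz and J.-P. Ramis, Methods Appl. Anal. **8**, 33 (2001).
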